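# A sharp inertial threshold for travelling vegetation pulses: from the parabolic limit to the characteristic speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Travelling vegetation pulses are studied in a hyperbolic Klausmeier model with autotoxicity. Water runs downhill at speed $1/\varepsilon$, and the biomass flux relaxes over an inertial time $\tau$. Fast pulses were previously constructed for $\tau$ below an undetermined fraction of $\tau_0=\varepsilon^{2/3}\mathcal A^{-4/3}$, where $\mathcal A$ is the rainfall. We prove that smooth fast pulses exist up to $\tau=\tau_0+\Lambda\tau_0^2+o(\tau_0^2)$, with $\Lambda$ explicit, and that none exists beyond this threshold. Below the threshold and away from it, the single fast pulse is unique and its speed increases strictly with $\tau$. We also estimate the correction to the leading-order speed. For strong autotoxicity its exact order is a parameter-dependent power of $\varepsilon$, which can exceed the remainder stated in earlier work. The proofs rest on a shooting argument that is uniform up to the characteristic speed, and they include the model without autotoxicity.

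## 1 Introduction

On gentle slopes in drylands, vegetation often forms bands that intercept run-off and migrate uphill [1]. Klausmeier's model [2] explains these bands through a feedback between water and biomass. Later extensions include the toxic effect of plant litter [3] and the inertia of vegetation, which makes the equations hyperbolic [4].

An isolated band corresponds to a travelling pulse. Carter and Doelman [5] constructed pulses in the original model, with speed asymptotic to $(\mathcal A^2\theta_0^2/\varepsilon)^{1/3}$, where $\theta_0\approx0.8615$. Grifò, Iuorio and Veerman [6] added autotoxicity.

The closest work is that of Consolo, Currò, Grifò, Iuorio, Valenti and Veerman [7], who added inertia. Their Theorem 1 gives pulses for $\tau<\tau_{\max}\le\tau_{\rm upper}\approx0.905\,\tau_0$, without determining $\tau_{\max}$. The estimates in their layer problem require $\tau<\tau_0/32$, and the increase of the speed with $\tau$ is obtained numerically. Their numerical continuation also finds solutions beyond $\tau_{\rm upper}$, which their analysis does not cover.

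The aim of this paper is to determine how much inertia a fast pulse can sustain. We locate the threshold to second order, prove existence below it and non-existence above it, and prove that inertia increases the speed. At the threshold, the pulse speed approaches the characteristic speed $\tau^{-1/2}$. Loss of smoothness at a characteristic speed is well known for fronts in hyperbolic systems [8, 9, 10].

The scaling and the treatment of the layer problem by shooting and Melnikov integrals follow [5, 6, 7]. The travelling-wave equations become singular at the characteristic speed, so we replace the persistence theory used in those papers with shooting in the full system. This is a classical approach to pulses in excitable media; see, for instance, [11]. The new ingredients are estimates uniform in the distance from the characteristic speed, a sign identity for the Melnikov integral, and a solvability condition that fixes the threshold.

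Section 2 presents the model. Section 3 states the main theorem, analyses the layer problem and the full system, and ends with the proof of the theorem. Section 4 discusses the results.

## 2 The model

We consider the dimensionless model of [7],

$$
\begin{aligned}
U_t-\varepsilon^{-1}U_x&=\mathcal A-U-UV^2,\\
V_t+J_x&=UV^2-\mathcal BV-\mathcal HSV,\\
\mathcal DS_t&=\mathcal BV+\mathcal HSV-S,\\
\tau J_t+V_x&=-J.
\end{aligned}\tag{1}
$$

Here $U,V,S,J$ denote water, biomass, toxicity and biomass flux. The parameters $\mathcal A,\mathcal B,\mathcal D>0$ and $\mathcal H\ge0$ are fixed, while $\tau\ge0$ and $0<\varepsilon\ll1$.

A *pulse* is a non-constant $C^1$ solution depending on $\xi=x-\mathcal Ct$, with $\mathcal C>0$ and $V\ge0$, that tends to the desert state $(\mathcal A,0,0,0)$ as $\xi\to\pm\infty$. It is *single* if $J$ changes sign exactly once. For $\tau=0$, this means that $V$ has one peak. We set

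$$
\begin{gathered}
\tau_0=\varepsilon^{2/3}\mathcal A^{-4/3},\qquad \mathcal C_0=\tau_0^{-1/2},\qquad \kappa=\frac{\tau}{\tau_0},\qquad c=\frac{\mathcal C}{\mathcal C_0},\\
h=\frac{\mathcal H}{\mathcal{AD}},\qquad
\Lambda=\frac43\mathcal B\Big(2^h+\frac{2^h-1}{h}\Big)-\frac23\mathcal A^2,
\end{gathered}\tag{2}
$$

where $(2^h-1)/h$ is read as $\log2$ if $h=0$.

Below, $K$ and $\gamma$ denote positive constants that may change from line to line and do not depend on $\varepsilon$, $\tau$ or $\mathcal C$. We write $f\asymp g$ if $f/g$ lies between two positive constants.

## 3 Travelling vegetation pulses far from onset

**Theorem 1.** *There are a constant $\mathcal C_1$, independent of $\varepsilon$ and $\tau$, and a smooth function $c^*:[0,1)\to(0,1)$, with $\mathrm dc^*/\mathrm d\kappa>0$ and $c^*(\kappa)>\kappa$, such that the following holds. Call a pulse* fast *if $\mathcal C\ge\mathcal C_1$.*

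*(i) Let $\eta>0$ and let $\varepsilon$ be sufficiently small. A fast pulse exists whenever*
$$0\le\tau\le\tau_0+(\Lambda-\eta)\tau_0^2,$$
*and no fast pulse exists if $\tau\ge\tau_0+(\Lambda+\eta)\tau_0^2$.*

*(ii) Let $\bar\kappa<1$ and let $\varepsilon$ be sufficiently small. For each $\tau\in[0,\bar\kappa\tau_0]$ there is exactly one single fast pulse, up to translation. Its speed is a strictly increasing function of $\tau$.*

*(iii) Fix $\kappa\in[0,1)$ and put $\sigma^*=c^*(\kappa)^3/(1-\kappa c^*(\kappa)^2)$. As $\varepsilon\to0$, every fast pulse satisfies*
$$
\mathcal C_0c^*(\kappa)-\mathcal C\;
\begin{cases}
=\mathcal O(\varepsilon^{1/3}),&h<\sigma^*,\\
\asymp\varepsilon^{1/3}|\log\varepsilon|,&h=\sigma^*,\\
\asymp\varepsilon^{(2\sigma^*/h-1)/3},&h>\sigma^*.
\end{cases}
$$

The function $\theta$ of [7] corresponds to $(c^*)^{3/2}$, so $c^*(0)=\theta_0^{2/3}$. No numerically computed value enters the proofs.

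### 3.1 The travelling-wave system

We reverse the travelling-wave variable, so that it increases from the front of the pulse to its back. Put

$$
\delta=\frac{\varepsilon\mathcal C}{\mathcal A(1+\varepsilon\mathcal C)},\quad
\zeta=-\frac{\mathcal A\xi}{\mathcal C\delta},\quad
U=\mathcal Au,\quad V=\frac v\delta,\quad J=\frac{\mathcal C(v-p)}{\delta},\quad \lambda=1+\frac{\mathcal HS}{\mathcal B},
$$

and

$$
b=\frac{\mathcal B}{\mathcal A},\quad d=\frac1{\mathcal{AD}},\quad
k=\frac{\mathcal C^2\delta}{\mathcal A}=\frac{c^3}{1+\mathcal A^2\tau_0c},\quad
m=\tau\mathcal C^2=\kappa c^2,\quad E=1-m.\tag{3}
$$

For fixed $\varepsilon$, the map $(\mathcal C,\tau)\mapsto(k,m)$ is a homeomorphism. With $\ell=\delta b\lambda$, System (1) becomes

$$
\begin{aligned}
\dot u&=\delta^2(1-u)-uv^2,&\qquad \dot\lambda&=h\lambda v-\delta d(\lambda-1),\\
\dot p&=g:=uv^2-\ell v,& E\dot v&=k(v-p)-mg.
\end{aligned}\tag{4}
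$$

If $\mathcal H=0$, then $\lambda\equiv1$, and $S$ is recovered as the unique bounded solution of a linear equation.

The desert state is $(u,\lambda,p,v)=(1,1,0,0)$. Its eigenvalues are $-\delta^2$, $-\delta d$ and the roots of
$$E\mu^2-(k+m\delta b)\mu-k\delta b=0.$$
For $m>1$ it is a sink. For $m=1$, the last equation in (4) determines $v$ locally, and the desert state is a sink of the remaining three equations. In both cases no continuous solution can leave it. Hence **every pulse has $m<1$**, which we assume from now on.

There is then exactly one positive eigenvalue. Let $\Phi$ be the branch of the unstable manifold with $v>0$, and let $(-\infty,\zeta_*)$ be the maximal interval on which it exists and $v>0$. Every pulse coincides with $\Phi$ up to translation.

We use the standard fact that the strong unstable manifold of a simple, dominant, positive eigenvalue depends smoothly on parameters [12]. It applies also at $\delta=0$, where the eigenvalues are $k/E,0,0,0$.

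Introduce
$$
\sigma=\frac kE,\quad T=\frac mk,\quad q=v-p,\quad r=p+Eq=Ev+mp,\quad n=1-u-p,\quad I=\int_{-\infty}^\zeta v.
$$
System (4) gives

$$
\dot r=kq,\quad E\dot q=kq-g,\quad \dot n=\ell v-\delta^2(1-u),\quad
\int_s^\zeta v=\int_s^\zeta p+\frac{r(\zeta)-r(s)}k,\tag{5}
$$

and

$$
\begin{gathered}
\dot v=\sigma\,[F(u,v)+n+T\ell v],\\
F=v-1+u(1-Tv^2)=(v-1)\big(1-u(1+v)\big)+(1-T)uv^2.
\end{gathered}\tag{6}
$$

The following facts hold along $\Phi$ for all $\delta\ge0$.

**(F1)** On $(-\infty,\zeta_*)$ we have $0<u\le1$ and $1\le\lambda\le e^{hI}$. Also $r>0$, since $r$ increases initially and $r=0$ would force $p<0$, hence $\dot r>0$. If $v$ vanishes at $\zeta_*$, then $p>0$, $q<0$ and $\dot v<0$ there, because the plane $v=p=0$ is invariant.

**(F2)** The inequality $v>2p$ holds until $p$ first reaches $k/8$. Indeed, it holds initially, and at a point where $0<v=2p<k/4$,
$$E(\dot v-2\dot p)=kp-(m+2E)g\ge kp-8p^2>0.$$

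**(F3)** The function $z=Eq-u$ satisfies $\dot z=\sigma(z+u)+\dot n\ge\sigma z-\delta^2$. We say that $\Phi$ *escapes* if $z>\delta^2/\sigma$ at some $\zeta<\zeta_*$. This is an open condition on the parameters. After such a point $z$ grows at least exponentially and $q>0$. Thus $v$ does not vanish and $\Phi$ is not a pulse. An orbit that does not escape satisfies

$$Eq\le u+\delta^2/\sigma\quad\text{on }(-\infty,\zeta_*).\tag{7}$$

### 3.2 Layer problem

For $\delta=0$ we have $u=1-p$ on $\Phi$, and (4) reduces to

$$\dot p=(1-p)v^2,\qquad \dot v=\sigma F(1-p,v).\tag{8}$$

Its equilibria are $(0,0)$ and the saddle $(1,1)$, whose eigenvalues are $-1$ and $\sigma$. In [7], a connection between them is proved for $T<1/32$, and the necessity of $T<1$ is observed. The next lemma covers the whole range.

**Lemma 2.** *For each $m\in[0,1)$ there is a unique $k=k^*(m)$ for which $\Phi$ converges to $(1,1)$. The function $k^*$ is smooth, and along the connection $\dot v>0$, $q>0$ and $T<1$. For $k<k^*$, $v$ vanishes at a finite $\zeta$. For $k>k^*$, $\Phi$ escapes.*

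*Proof.* If $\dot v=0$ with $0<v<1$, then $Tv^2<1$, so $\ddot v=\sigma\dot u(1-Tv^2)<0$. After such a point $v$ decreases and $p$ increases. The orbit can converge to neither equilibrium, so $v$ vanishes.

If there is no such point, $v$ either reaches $1$ or increases to the limit $1$. Note that $F(u,1)=(1-T)u$, and that the line $v=1$ is invariant for $T=1$.

- If $v$ reaches $1$, then $T<1$. The orbit passes a level $v_1>1$ with $Tv_1^2<1$ and stays above it, since $F(u,v_1)>0$. Then $z=r-1\to\infty$, so $\Phi$ escapes.
- If $v$ increases to $1$, the orbit lies on the stable manifold of the saddle, where $q/u\to1/(k+E)$. Since $v-1=q-u<0$, again $T<1$.

Vanishing and escape are open conditions, and both occur. For $k>8$, (F2) excludes vanishing and convergence. For $\sigma<1/(8\log2)$, the bound $v\,\mathrm dv/\mathrm dp\le\sigma/(1-p)$ gives $v<1/2$ while $p\le1/2$. Then $q$, and hence $\dot v$, becomes negative below $v=1$. A connection therefore exists for some $k$.

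Along a connection, let $\psi>0$ solve $\dot\psi=\sigma(1-2p/v)\psi$, so that $\psi\asymp e^{-\sigma|\zeta|}$. Let $(\hat p,\hat v)$ be the variation of $\Phi$ caused by a variation $(\hat k,\hat m)$, or equivalently $(\hat\sigma,\hat T)$, of the parameters. Linearising the equation for $\mathrm dv/\mathrm dp$ gives

$$
\psi\Big(\hat v-\frac{\dot v}{\dot p}\hat p\Big)
=\frac1E\int_{-\infty}^\zeta\psi\,(\hat kq+\hat m\dot q)
=\int_{-\infty}^\zeta\psi\Big(\frac{\hat\sigma}{\sigma}\dot v-\sigma\hat Tg\Big).\tag{9}
$$

The limit as $\zeta\to\infty$ is the Melnikov integral. It is a positive multiple of the variation of the height of $\Phi$ above the stable manifold of the saddle.

Since $q>0$, this height has a positive $k$-derivative at every connection. Near the saddle, an orbit below the stable manifold cannot reach $v=1$, and one above it cannot reach $v=0$. Every connection thus has vanishing immediately to its left and escape immediately to its right. Uniqueness follows by connectedness, and smoothness by the implicit function theorem. ∎

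The dependence on $m$ is more delicate, because $\dot q$ changes sign in (9).

**Lemma 3.** *For all $m\in[0,1)$, we have $m<k^*(m)<1$ and $\mathrm dk^*/\mathrm dm>0$.*

*Proof.* Along the connection, define
$$
\beta=\frac pv\in(0,1),\quad \rho=\frac rv=E+m\beta,\quad Y=\frac g{kq},\quad Y_0=\frac{\beta(\rho+E)}{\rho^2},\quad \Pi=\frac{p}{vr}.
$$
Direct differentiation gives
$$
\dot q=\sigma q(1-Y),\qquad \dot\beta=\sigma(1-\beta)(\rho Y-\beta),\qquad
\frac{\dot\Pi}{\Pi}=\frac{\sigma(1-\beta)\rho}{\beta}(Y-Y_0).
$$
Substituting $v=\beta/(\Pi\rho)$ into $Y$ shows that $\dot\Pi$ has the sign of

$$R(\Pi,\beta)=\Pi(E+m\beta)-\beta^2-k\Pi^2(1-\beta)(2E+m\beta).\tag{10}$$

At $-\infty$ we have $p\sim v^2/(2\sigma)$, so $\Pi\to1/(2k)$. At $+\infty$ we have $\Pi\to1$, $Y\to1+E/k$ and $Y_0\to1+E$.

*Step 1: $k\le1$.* Suppose $k>1$. Then $\Pi$ starts below $1$ and eventually decreases to $1$. Hence $\Pi=1$ and $\dot\Pi\ge0$ at some point. However,
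$$R(1,\beta)=(1-\beta)\big[E(1-2k)(1-\beta)+(1+E)(1-k)\beta\big]<0,$$
a contradiction.

*Step 2: $\dot\Pi\ge0$.* Suppose not. Then there is a point with $\dot\Pi<0$ at a level $\bar\Pi\notin\{1,1/(2k)\}$ such that $km\bar\Pi^2<1$. To see this, recall that $km<1$; if $\Pi$ ever exceeds $1$, choose a level just above $1$.

The quadratic $R(\bar\Pi,\cdot)$ is concave, and it is negative at the corresponding value $\beta_2$. On this level $\beta=\bar\Pi r$, and $r$ is increasing, so earlier crossings have smaller $\beta$.

There is $\beta_1<\beta_2$ with $R(\bar\Pi,\beta_1)\ge0$. Take an earlier upward crossing if $\bar\Pi>1/(2k)$. Otherwise take $\beta_1=0$, where $R=E\bar\Pi(1-2k\bar\Pi)>0$.

Likewise there is $\beta_3>\beta_2$ with $R(\bar\Pi,\beta_3)\ge0$. Take a later upward crossing if $\bar\Pi<1$. Otherwise take $\beta_3=1$, where $R=\bar\Pi-1>0$.

This contradicts concavity. Hence $Y\ge Y_0$. The inequality is strict somewhere, since $R(1,\cdot)\not\equiv0$.

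*Step 3: the Melnikov integral.* Put $\nu=m/E$, $\alpha=\nu/(\nu+3)$ and $y=\nu\beta$. Then

$$
-\psi\dot q+\frac{\mathrm d}{\mathrm d\zeta}\Big[\psi q\big(\tfrac12-\alpha\beta\big)\Big]
=\frac{\sigma\psi q}{2}\Big\{Y\big[1+2\alpha(\beta-(1-\beta)\rho)\big]-2\beta\big[1+\alpha(1-\beta)\big]\Big\}.\tag{11}
$$

The coefficient of $Y$ equals $E(\nu^2+2\nu+3+4y+2y^2)/(\nu+3)$, which is positive. Replacing $Y$ by $Y_0=\beta(2+y)/(E(1+y)^2)$ turns the braces into
$$
\frac{\beta\,\big[\,y(\nu-2y)^2+2(\nu-\tfrac32y)^2+\tfrac32y^2+y\,\big]}{(\nu+3)(1+y)^2}\ge0.
$$
Integrating (11) over $\mathbb R$ and using Step 2 gives $\int\psi\dot q<0$. By (9),
$$\frac{\mathrm dk^*}{\mathrm dm}=-\frac{\int\psi\dot q}{\int\psi q}>0.$$
Step 1 now implies $k^*<1$, and $k^*>m$ restates $T<1$. ∎

Along the curve $k=k^*(m)$, the parameter $\sigma=k/E$ has positive derivative. By (9), so does $T$, and hence so does $\kappa=Tk^{1/3}$. This quantity runs from $0$ to $1$. We can therefore define
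$$c^*(\kappa)=k^*(m)^{1/3},\qquad \kappa=m\,k^*(m)^{-2/3}.$$
This function has the properties listed at the start of Theorem 1.

At fixed $\kappa$, increasing $c$ raises $\sigma$ and does not raise $T=\kappa/c$. Thus the Melnikov integral is positive in the $c$-direction. It vanishes only in the direction tangent to the graph of $c^*$.

### 3.3 A priori bounds

We return to $\delta>0$. In this subsection $\varepsilon$ need not be small.

**Lemma 4.** *Let $\mathcal C\ge1$ and suppose that $\Phi$ does not escape. Then*

$$u+p\le1+K(\delta+\delta/k),\qquad r\le1+K(\delta+\delta/k)\tag{12}$$

*on $(-\infty,\zeta_*)$, and either $v(\zeta_*)=0$ or $\zeta_*=\infty$. The variable $p$ reaches every level $p_0\in(0,k/8)$. If $\zeta=0$ is the first point at which $p=p_0$, then*

$$v>2p,\qquad r(\zeta)\le r(0)e^{k\zeta/2},\qquad I\le 2r/k\qquad\text{for }\zeta\le0.\tag{13}$$

*In particular, $k<k_2$ for a constant $k_2$.*

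*Proof.* We have $\delta\le1/\mathcal A$ and $\delta/k=\mathcal A/\mathcal C^2\le\mathcal A$. The function $N=u+p+\delta br/k$ starts at $1$ and satisfies $\dot N\le\delta^2-\delta bp$. It therefore decreases wherever $p>\delta/b$.

By (7), $r\le u+p+\delta^2/k$. Hence $N\le1+K(\delta+\delta/k)$ wherever $p\le\delta/b$, and so everywhere. This proves (12).

By (7), $q$ is bounded above, and $p>-q$. Thus $p$ and $v$ are bounded for each fixed parameter value, and no blow-up occurs.

While $p\le p_0$, (F2) gives $q>v/2$ and $q>r/2$. Hence $\dot r\ge kv/2$ and $\dot r\ge kr/2$. Since $r$ is bounded and $v$ cannot vanish in this range, $p$ reaches $p_0$ and (13) holds. Finally, $k/8\le\sup p\le K$. ∎

**Lemma 5.** *There are constants $k_1\in(0,1/8)$ and $\mathcal C_1\ge1$ such that no pulse has both $k\le k_1$ and $\mathcal C\ge\mathcal C_1$.*

*Proof.* Otherwise there is a sequence of pulses with $k\to0$ and $\delta/k\to0$. Divide $v,p,q,r,\ell$ by $k$ and multiply $\zeta$ by $k$, keeping the notation. The equations for $p,q,r$ then hold with $k$ replaced by $1$, and

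$$\ell\le(\delta/k)\,be^{hI},\qquad 1-u\le k\Big(p+\int_{-\infty}^\zeta\ell v\Big).\tag{14}$$

Place the origin at the first point with $p=1/9$, and fix a large $L$. Let $\mathcal J$ be the maximal initial subinterval of $(-\infty,L]$ on which $u\ge3/4$, $\ell\le1/4$ and $\int_{-\infty}^\zeta\ell v\le1/20$.

On $\mathcal J$ we have $p\ge-1/20$. If $q+p/2=5$, then $v>4$ and $g>2q$, so $E(\dot q+\dot p/2)\le q-g/2<0$. Hence $v<5+p/2$ and $q<6$ on $\mathcal J$. It follows that $r(0)\le7$ and $I(0)\le14$. For $\zeta\ge0$ in $\mathcal J$, (5) gives

$$r\le7+6\zeta,\qquad \int_0^\zeta v\le10\zeta+7,\qquad\int_0^\zeta p\le10\zeta+14.\tag{15}$$

If $m\ge1/2$, then $p\le2r$. If $m<1/2$, then $v\le2r$ for $\zeta\ge0$, so $\dot p\le4r^2$. Thus $p$ and $I$ are bounded on $\mathcal J$ in terms of $L$ alone. By (14), $\mathcal J=(-\infty,L]$ far enough along the sequence.

On $[0,L]$ we now have $p\ge1/20$, so $\int_0^\zeta v\ge\zeta/20-7$. For $\zeta\ge140$, the Cauchy–Schwarz inequality yields
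$$p(\zeta)\ge\frac34\int_0^\zeta v^2\ge\frac{3(\zeta/20-7)^2}{4\zeta}.$$
This contradicts the last bound in (15) if $L$ is large. ∎

All fast pulses therefore have parameters in the strip
$$\Sigma=\{(k,m):k_1\le k\le k_2,\ 0\le m<1\}.$$
On $\Sigma$ we have $c\asymp1$ and $\delta\asymp\varepsilon^{2/3}$.

### 3.4 Dynamics behind the front

Fix $0<p_0<\min\{k_1/8,b^2/4\}$ and place the origin as in Lemma 4. Let $[0,\zeta_1)$ be the maximal subinterval of $[0,\zeta_*)$ on which $p>p_0/2$. Here $\varepsilon$ is small, and all estimates are uniform on $\Sigma$, **including as $m\to1$**.

**Lemma 6.** *Suppose that $\Phi$ does not escape.*

*(a) We have $v<4$ wherever $u\le k_1/16$.*

*(b) We have $\zeta_1\le K/\delta$, and on $[0,\zeta_1]$,*
$$u\le K(e^{-\gamma\zeta}+\delta^2),\qquad I\le K(1+\zeta),\qquad n=\int_{-\infty}^\zeta\ell v+\mathcal O(\delta^2(1+\zeta)).$$
*For fixed $L$, both $\ell$ and $n$ are $\mathcal O(\delta)$ for $\zeta\le\min\{L,\zeta_1\}$.*

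*(c) If $h>0$, then $hn=\ell+\mathcal O(\delta)$ and $\ell\le K$ on $[0,\zeta_1]$, and $\int_0^{\zeta_1}\ell\le K$.*

*(d) If $\zeta_1<\zeta_*$, then $\zeta_1\to\infty$ as $\varepsilon\to0$. In this case $\ell(\zeta_1)\ge h/2$ if $h>0$, and $\zeta_1\ge\gamma/\delta$ if $h=0$.*

*Proof.* (a) By (12), $p\le2$. The set $\{u\le k_1/16,\ v\ge4\}$ is forward invariant, since $\dot u\le\delta^2-k_1<0$ on one face and $E\dot v\ge2k_1-16u>0$ on the other. In this set $\dot r\ge2k_1$, which contradicts (12).

(b) For $\zeta\le0$, (13) gives $\lambda-1\le Kr$ and $1-u\le p+\int\ell v\le Kr$. Both functions thus have bounded integrals over $(-\infty,0]$. For $0\le s\le\zeta\le\zeta_1$, (5) and (12) give

$$\frac{p_0}2(\zeta-s)-K\le\int_s^\zeta v\le2(\zeta-s)+K.\tag{16}$$

Since $v^2\ge p_0v/2-p_0^2/16$, also $\int_s^\zeta v^2\ge\gamma(\zeta-s)-K$. Variation of constants gives the bound on $u$. The statements on $I$, $n$ and $\ell$ follow from (16), (5) and (F1). Finally,
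$$1\ge n\ge\delta b(p_0\zeta/2-K)-K\delta^2(1+\zeta),$$
so $\zeta_1\le K/\delta$.

(c) Since $(\log\ell)^{\cdot}\ge hv-\delta d$, (16) gives $\ell(s)\le K\ell(\zeta)e^{-\gamma(\zeta-s)}$. Integrating the equation for $\ell$, we obtain
$$h\int_{-\infty}^\zeta\ell v=\ell-\delta b+\delta d\int_{-\infty}^\zeta(\ell-\delta b)=(1+\mathcal O(\delta))\,\ell-\delta b.$$
The claims follow from (b) and $n\le1$.

(d) Since $p$ falls from $p_0$ to $p_0/2$, we have $p_0/2\le\int_0^{\zeta_1}\ell v\le\delta bI(\zeta_1)e^{hI(\zeta_1)}$. This gives the statements on $\zeta_1$. Then $u(\zeta_1)\to0$ and $n(\zeta_1)\to1-p_0/2$, and (c) bounds $\ell(\zeta_1)$ from below. ∎

**Lemma 7.** *Suppose that $\Phi$ does not escape and that $\zeta_1<\zeta_*$. Then $uv<\ell/2$ at $\zeta_1$. On every interval $[\zeta_1,\zeta_2]$, with $\zeta_2<\zeta_*$, on which $q\le0$, we have*
$$uv<\ell/2,\qquad v\le p_0,\qquad \ell\le K,\qquad uv=o(1)\ \text{ as }\varepsilon\to0.$$
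*If $\zeta_*=\infty$ and $q\le0$ on $[\zeta_1,\infty)$, then $\Phi$ is a pulse.*

*Proof.* The inequality at $\zeta_1$ follows from Lemma 6(a), (b) and (d).

Where $q\le0$, we have $0<v\le r\le p$. As long as also $uv\le\ell/2$, we have $\dot p\le-\ell v/2$. If moreover $\ell\ge\ell_0$ for a constant $\ell_0$, then $M=p+\ell_0r/(2k)$ satisfies

$$\dot M\le-\frac{\ell_0}2p\le-\frac{\ell_0}{2+\ell_0/k}M.\tag{17}$$

We show that $uv=\ell/2$ is never reached. Write $s=\zeta-\zeta_1$.

If $h=0$, take $\ell_0=\delta b$. Then $p\le p_0e^{-\delta bs/3}$ and $u\le\delta^2(K+s)$. By the choice of $p_0$,
$$uv\le K\delta^2+\frac{3p_0\delta}{eb}<\frac{\delta b}2.$$

If $h>0$, then $u=o(1)$ and $\ell\ge h/4$ for $s\le\delta^{-1/2}$, because $\dot u\le\delta^2$ and $\dot\ell\ge-\delta d\ell$. Hence $uv<\ell/2$ in this range. By (17) with $\ell_0=h/4$, we have $p<\delta b/2$ at its end. From then on $uv\le p<\delta b/2\le\ell/2$.

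In both cases $\int_{\zeta_1}^{\zeta_2}\ell v\le p_0$, so $\ell\le\ell(\zeta_1)+hp_0$. If $q\le0$ forever, (17) with $\ell_0=\delta b$ shows that $p$ and $v$ decay exponentially. Then $u\to1$ and $\lambda\to1$. ∎

We say that $\Phi$ *relapses* if there are $s'<s<\zeta_*$ with $p(s')>p_0$, $p(s)<p_0/2$ and $q(s)>0$. This is an open condition.

An orbit that does not escape relapses if and only if $q\ge0$ somewhere in $[\zeta_1,\zeta_*)$. Necessity is clear. For sufficiency, note that $\dot p(0)>0$ by (13) and Lemma 6(b). At the first point of $[\zeta_1,\zeta_*)$ with $q\ge0$, Lemma 7 gives $g<0$ and $p\le p_0/2$. Hence $q>0$ and $p<p_0/2$ immediately afterwards.

**Proposition 8.** *For small $\varepsilon$, every path in $\Sigma$ from the edge $k=k_1$ to the edge $k=k_2$ contains a point at which $\Phi$ is a pulse with $q<0$ on $[\zeta_1,\infty)$.*

*Proof.* Let $\Sigma_+$ be the open set on which $\Phi$ escapes or relapses. Let $\Sigma_-$ be the set on which $v$ vanishes without a relapse. These sets are disjoint.

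The set $\Sigma_-$ is also open. Near one of its points, $v$ still vanishes, by (F1), so no escape occurs. Suppose a sequence of nearby orbits relapses. Then the limiting orbit has a point in $[0,\zeta_*]$ with $p\le p_0/2$ and $q\ge0$. Since $q(\zeta_*)<0$, this point lies in $[\zeta_1,\zeta_*)$, which gives a relapse and a contradiction.

Outside $\Sigma_+\cup\Sigma_-$, Lemma 7 shows that $\Phi$ is a pulse of the stated kind.

The edge $k=k_2$ lies in $\Sigma_+$, by Lemma 4. At $(k_1,0)$ we have $\sigma<1/(8\log2)$. The layer orbit then reaches $v=0$ with $p$ increasing, so $(k_1,0)\in\Sigma_-$ for small $\varepsilon$. By Lemma 5, the edge $k=k_1$ contains no pulse. Being connected, it lies in $\Sigma_-$. A path joining the two edges cannot be covered by $\Sigma_+$ and $\Sigma_-$. ∎

### 3.5 Approach to the characteristic speed

For $T=1$, the set $F=0$ consists of two curves crossing at $(u,v)=(1/2,1)$. As $m\to1$, a pulse must follow the line $v=1$ from its attracting part to its repelling part. This is a canard passage through a transcritical point, in the sense of [13]. We derive the condition for this passage directly.

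**Proposition 9.** *Consider a sequence of fast pulses with $\varepsilon\to0$ and $m\to m_\infty$. If $m_\infty<1$, then $k\to k^*(m_\infty)$. If $m_\infty=1$, then $k\to1$ and*

$$\kappa=1+\Lambda\tau_0-\frac E3+o(\tau_0+E).\tag{18}$$

*Proof.* The first claim follows from Lemma 2, because vanishing and escape persist for small $\delta$.

Let $m\to1$, so that $\sigma\to\infty$. Passing to a subsequence, assume $T\to T_\infty\in(0,\infty)$. For each fixed $L$, Lemma 6 and its proof give $n,\ell=\mathcal O(\delta)$ on $(-\infty,L]$, and $u$ can increase there by at most $o(1)$. Moreover, (5) gives

$$\Big|\int_s^L(v-1)\Big|\le K+o(1),\qquad 0\le s\le L,\tag{19}$$

with $K$ independent of $L$. Thus $v$ cannot stay a fixed distance from $1$ on arbitrarily long such intervals.

*Step 1: $T_\infty=1$.* If $T_\infty>1$, choose $v_1\in(T_\infty^{-1/2},1)$. Then $F(u,v_1)\le-\gamma$ for $0\le u\le1$. By (6), $v<v_1$ on $(-\infty,L]$, contradicting (19).

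Now let $T_\infty\le1$. Choose any $v_1\in(0,1)$ if $T_\infty=1$, and $v_1\in(1,T_\infty^{-1/2})$ otherwise. Let $s<0$ be the last point before $0$ at which $p=p_0/2$. On $[s,0]$ we have $v>2p$, so
$$u(1+v)-1\ge p-2p^2+o(1)\ge\gamma.$$
The two forms of $F$ in (6) give $\dot v\ge\gamma\sigma$ there whenever $v\le v_1$.

If $v(0)<v_1$, then $v<v_1$ throughout $[s,0]$. Since $\dot p\le v^2$, this interval has length at least $p_0/(2v_1^2)$. That is incompatible with $\dot v\ge\gamma\sigma\to\infty$. Hence $v(0)\ge v_1$.

If $T_\infty<1$, then $F(u,v_1)\ge\gamma$ for $0\le u\le1$. So $v\ge v_1>1$ on $[0,L]$, contradicting (19). We conclude that $T\to1$, $k\to1$ and $\liminf v(0)\ge1$.

*Step 2: $v\to1$ uniformly on $[0,1]$.* For bounded $v$, we now have $F=(v-1)(1-u(1+v))+o(1)$. Fix a small $\eta>0$.

If $v$ reaches $1+2\eta$ at some $\zeta\le1$, then $u\le1/(2+2\eta)+o(1)$ at the first such point. From there on $F(u,1+\eta)\ge\gamma$. Hence $v>1+\eta$ up to any fixed $L$, contradicting (19).

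If $v$ falls to $1-2\eta$ in $[0,1]$, it first crosses $1-\eta$ downwards, and there $u\le1/(2-\eta)+o(1)$. From there on $F(u,1-2\eta)\le-\gamma$. Hence $v$ remains at or below $1-2\eta$ once it gets there, again contradicting (19).

*Step 3: the solvability condition.* Put $\phi=1-v$ and $a=1-u(1+v)$. By (6),
$$\dot\phi=\sigma\big[a\phi+(T-1)uv^2-n-T\ell v\big].$$
On $[0,1]$, $a$ converges uniformly to $1-2(1-p_0)e^{-\zeta}$. This limit changes from negative to positive at $\zeta_c=\log(2-2p_0)$.

Let $W=\exp(-\sigma\int_{\zeta_c}^\zeta a)$. The weight $W/\int_0^1W$ concentrates at $\zeta_c$ and is $\mathcal O(e^{-\gamma\sigma})$ at both endpoints. Multiplying the equation by $W$ and integrating gives

$$T-1=\frac{\int_0^1W\,(n+T\ell v)}{\int_0^1W\,uv^2}+\mathcal O(e^{-\gamma\sigma}).\tag{20}$$

Uniformly on $[0,1]$, we have $\ell/\delta=be^{hI}+o(1)$ and $n/\delta=b\int_0^Ie^{hx}\,\mathrm dx+o(1)$. At $\zeta_c$, $uv^2\to1/2$.

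Also $r(0)=p_0+Eq(0)\to p_0$, so (13) gives $I(0)\le3p_0$. Hence $I(\zeta_c)=\log2+\mathcal O(p_0)+o(1)$, with an absolute constant in $\mathcal O(p_0)$. The argument holds for every sufficiently small $p_0$, and $T$ does not depend on $p_0$. Since $e^{-\gamma\sigma}=o(E)$, (20) yields
$$T=1+2b\Big(2^h+\frac{2^h-1}h\Big)\delta+o(\delta+E).$$
Finally, (3) gives $\kappa^3=mT^2(1-\mathcal A\delta)^2$ and $\delta=\mathcal A\tau_0(1+o(1))$. Expanding proves (18). ∎

### 3.6 Existence, uniqueness and speed of the pulse

*Proof of Theorem 1(i).* Suppose that there are fast pulses with $\varepsilon\to0$ and $\kappa\ge1+(\Lambda+\eta)\tau_0$. Pass to a subsequence along which $m$ converges. If its limit is below $1$, Proposition 9 and Lemma 3 give $\lim\kappa<1$. If its limit is $1$, (18) gives $\kappa\le1+\Lambda\tau_0+o(\tau_0)$. Both are impossible.

Now let $\kappa\le1+(\Lambda-\eta)\tau_0$. Keep $\kappa$ fixed and increase $c$, starting from $k=k_1$. At this point $m<1$, because $k_1<1/8$. If the path reaches $k=k_2$ with $m<1$, Proposition 8 gives a pulse.

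Otherwise, follow the path until $0<E\le\tau_0^2$, and then increase $k$ to $k_2$ at fixed $m$. On this second segment $m/c^2$ decreases, so it stays at most $1+(\Lambda-\eta)\tau_0$. By (18), the segment contains no pulse when $\varepsilon$ is small. The pulse given by Proposition 8 therefore lies on the first segment and has the prescribed $\tau$. It is fast, since $\mathcal C\asymp\varepsilon^{-1/3}$. ∎

From now on $\kappa\le\bar\kappa<1$, and constants may depend on $\bar\kappa$. By Proposition 9, fast pulses satisfy $c=c^*(\kappa)+o(1)$ uniformly. In particular, $E$ is bounded away from $0$, and the pulses approach the layer connection on each $(-\infty,L]$.

*Proof of Theorem 1(ii). Step 1: the constructed pulse is single.* Fix a large $L$. We have $q>0$ on $(-\infty,L]$ and $q<0$ on $[\zeta_1,\infty)$.

Consider a point of $[L,\zeta_1]$ with $q\ge0$ and $g=0$. There $v\ge p_0/2$ and $\delta^2/u=\delta^2v/\ell\le K\delta$. By (7), also $\dot v=\sigma q\le K(u+\delta^2)$. Hence
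$$\frac{\mathrm d}{\mathrm d\zeta}\log\frac{uv}{\ell}\le-v^2+K(u+\delta)<0.$$
Together with $E\dot q=kq-g$, this shows that the orbit cannot leave $\{q\ge0,\ g\le0\}$ during $[L,\zeta_1]$. Since $q(\zeta_1)<0$, it never enters this set. Every zero of $q$ thus has $g>0$ and $\dot q<0$, so there is exactly one.

Conversely, every single fast pulse has $q\le0$ on $[\zeta_1,\infty)$. Indeed, (7) gives $r(\zeta_1)\le p_0/2+o(1)<r(0)$, so $q$ has already changed sign before $\zeta_1$. Lemma 7 therefore applies to all single fast pulses.

*Step 2: comparison of two pulses.* Suppose that uniqueness or strict monotonicity fails along a sequence $\varepsilon\to0$. Then there are pairs of single fast pulses with distinct parameters $(c^\pm,\kappa^\pm)$ such that
$$(c^+-c^-)(\kappa^+-\kappa^-)\le0.$$
Along a subsequence, both parameter pairs converge to the same point on the graph of $c^*$. Their normalised difference converges to a vector that is not tangent to the graph. After relabelling, the Melnikov integral in this direction is positive.

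Write $\Delta f=(f^+-f^-)/|(c^+,\kappa^+)-(c^-,\kappa^-)|$. By smooth dependence, $(\Delta u,\Delta p,\Delta v,\Delta\log\lambda)$ converges at each fixed $\zeta$ to $(-\hat p,\hat p,\hat v,h\int_{-\infty}^\zeta\hat v)$.

Equation (9), the equation $\dot{\hat p}=-v^2\hat p+2uv\hat v$ and the decay $u=\mathcal O(e^{-\zeta})$ give $\hat v\asymp e^{\sigma\zeta}$ and $\hat p=o(e^{\sigma\zeta})$ as $\zeta\to\infty$. Given a small $\eta>0$, we can therefore fix $L$ such that, for small $\varepsilon$,
$$1+|\Delta u|+|\Delta p|\le\eta\,\Delta v,\qquad \Delta\log\lambda\ge-1\qquad\text{at }\zeta=L.$$
By Lemmas 6 and 7, we may also assume that both pulses satisfy $v\le4$, $\ell\le K$ and $uv\le\eta$ on $[L,\infty)$.

As long as $\Delta v>0$, we have $0\le\Delta(uv^2)-(v^-)^2\Delta u\le2\eta\Delta v$. Also $(\Delta\log\lambda)^{\cdot}\ge-K$ wherever $\Delta\log\lambda\le0$. Hence $\Delta\ell\ge\ell^-\Delta\log\ell\ge-K(1+\zeta-L)$. System (4) now gives

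$$
\begin{aligned}
|\Delta u|^{\cdot}&\le2\eta\,\Delta v+K,\\
(\Delta p)^{\cdot}=\Delta g&\le16|\Delta u|+2\eta\,\Delta v+K(1+\zeta-L),\\
(\Delta v)^{\cdot}&\ge\sigma^+(\Delta v-\Delta p-T^+\Delta g)-K,
\end{aligned}\tag{21}
$$

with $K$ independent of $\eta$ and $L$.

For small $\eta$, the inequality $(\Delta v)^{\cdot}>\sigma^+\Delta v/2$ holds at $L$. While it holds, we have $\int_L^\zeta\Delta v\le K\Delta v$ and $(1+\zeta-L)^2\le K\eta\Delta v$. The first two lines of (21) then bound $|\Delta u|$, $\Delta g$ and $\Delta p$ from above by $K\eta\Delta v$. The third line gives $(\Delta v)^{\cdot}\ge\sigma^+(1-K\eta)\Delta v$.

For $\eta$ small the inequality therefore persists, and $\Delta v\to\infty$ as $\zeta\to\infty$. This contradicts the boundedness of the two pulses. ∎

*Proof of Theorem 1(iii).* Let $v=\Gamma(u)$ be the local stable manifold of the saddle of (8), at the values of $\sigma$ and $T$ belonging to the pulse. Put $Z=v-\Gamma(u)$ and fix a large $L$. By smooth dependence and (9),

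$$Z(L)=(M_c+o(1))(c-c^*)+\mathcal O(\delta),\qquad M_c>0.\tag{22}$$

The invariance relation $-u\Gamma^2\Gamma'=\sigma F(u,\Gamma)$ and (6) give, on $[L,\zeta_1]$,
$$\dot Z=(\sigma+\mathcal O(u))Z+\sigma(n+T\ell v)+\mathcal O(\delta^2).$$
Since $\int_0^{\zeta_1}u\le K$, there is an integrating factor $\omega\asymp e^{-\sigma\zeta}$ such that

$$-Z(L)=\sigma\int_L^{\zeta_1}\omega\,(n+T\ell v)-\omega(\zeta_1)Z(\zeta_1)+\mathcal O(\delta^2).\tag{23}$$

By (7), $0<v(\zeta_1)\le p_0/2+o(1)$. Hence $-Z(\zeta_1)\asymp1$.

If $h=0$, then $|n|+\ell\le K\delta(1+\zeta)$ and $\zeta_1\ge\gamma/\delta$. Thus $Z(L)=\mathcal O(\delta)$, and $c-c^*=\mathcal O(\delta)$.

If $h>0$, Lemma 6 gives $\int_0^{\zeta_1}(u+|n|)\le K$. By (5), $I=\zeta+\mathcal O(1)$ on $[0,\zeta_1]$. Consequently $\ell\asymp\delta e^{h\zeta}$ there, and $e^{h\zeta_1}\asymp1/\delta$. Since $n=\ell/h+\mathcal O(\delta)$, (22) and (23) yield
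$$
c^*-c=X+\mathcal O(\delta),\qquad X\asymp\delta\int_L^{\zeta_1}e^{(h-\sigma)\zeta}\,\mathrm d\zeta+e^{-\sigma\zeta_1}.
$$
In particular $c-c^*=\mathcal O(\delta^\gamma)$. Hence $(\sigma-\sigma^*)\zeta_1\to0$, and $\sigma$ may be replaced by $\sigma^*$ in this formula.

It follows that $X\asymp\delta$ if $h<\sigma^*$, $X\asymp\delta|\log\delta|$ if $h=\sigma^*$, and $X\asymp\delta^{\sigma^*/h}$ if $h>\sigma^*$. Multiplying by $\mathcal C_0\asymp\varepsilon^{-1/3}$ and using $\delta\asymp\varepsilon^{2/3}$ completes the proof. ∎

**Remark 1.** The main theorems of [6, 7] state an $\mathcal O(1)$ remainder for the speed. Theorem 1(iii) improves it to $o(1)$ for $h<2\sigma^*$ and shows that it fails for $h>2\sigma^*$. At $\tau=0$, the latter condition reads $\mathcal H>2\theta_0^2\mathcal{AD}$. The cause is the passage near the saddle, where toxicity grows from size $\delta$ at rate $h$, while an error in the speed grows at rate $\sigma^*$. The leading-order speeds in those papers are unaffected.

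**Remark 2.** Smoothness is essential for the non-existence statement. For $m=1$, a weak solution needs only $u,\lambda,p$ to be continuous, and $v$ may jump between the two roots of $k(v-p)=g$. Take the desert state for $\zeta<0$, the larger root on a short interval $(0,L)$, and the smaller root afterwards. On the smaller root the desert state is a sink and $p>0$ is preserved, so the solution returns to the desert with $v>0$. Hence, for every $\tau>0$, there is a continuum of discontinuous pulses travelling at exactly the characteristic speed.

## 4 Discussion

Inertia has two opposing effects on a vegetation pulse. It raises the speed selected by the water supply, from $\theta_0^{2/3}\mathcal C_0$ towards $\mathcal C_0$. It also lowers the largest speed, $\tau^{-1/2}$, at which biomass can spread. Smooth fast pulses cease to exist when these speeds meet.

To leading order, the existence condition is $\tau^3\mathcal A^4<\varepsilon^2$. At fixed inertia, heavier rainfall or a steeper slope can therefore remove the fast pulse. Plant loss and autotoxicity enter at the next order, and both raise the threshold.

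The bound $\tau_{\rm upper}$ of [7] was obtained by replacing $\theta$ with $\theta_0$ in the condition $T<1$. Lemma 3 shows that $\theta$ in fact increases to $1$. For the parameters used there ($\mathcal A=1.2$, $\mathcal B=0.45$, $\mathcal D=4.5$, $\mathcal H=1$, $\varepsilon=0.005$), formula (2) gives $\tau_0+\Lambda\tau_0^2\approx0.0230$, against $\tau_{\rm upper}\approx0.0208$. This is consistent with the continuation past $\tau_{\rm upper}$ reported in [7].

Theorem 1 does not classify pulses slower than $\mathcal C_1$, and it leaves a window of width $o(\tau_0^2)$ around the threshold undecided. Uniqueness is proved only among single pulses and away from the threshold. The stability of the pulses, and the evolution of a localised band beyond the threshold, remain open.

## References

1. V. Deblauwe, P. Couteron, J. Bogaert, N. Barbier. Determinants and dynamics of banded vegetation pattern migration in arid climates. *Ecol. Monogr.* 82 (2012), 3–21.
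2. C. A. Klausmeier. Regular and irregular patterns in semiarid vegetation. *Science* 284 (1999), 1826–1828.
3. A. Marasco et al. Vegetation pattern formation due to interactions between water availability and toxicity in plant–soil feedback. *Bull. Math. Biol.* 76 (2014), 2866–2883.
4. G. Consolo, C. Currò, G. Grifò, G. Valenti. Oscillatory periodic pattern dynamics in hyperbolic reaction-advection-diffusion models. *Phys. Rev. E* 105 (2022), 034206.
5. P. Carter, A. Doelman. Traveling stripes in the Klausmeier model of vegetation pattern formation. *SIAM J. Appl. Math.* 78 (2018), 3213–3237.
6. G. Grifò, A. Iuorio, F. Veerman. Far-from-equilibrium traveling pulses in sloped semiarid environments driven by autotoxicity effects. *SIAM J. Appl. Math.* 85 (2025), 188–209; arXiv:2405.15602.
7. G. Consolo, C. Currò, G. Grifò, A. Iuorio, G. Valenti, F. Veerman. How inertia affects autotoxicity-mediated vegetation dynamics: from close-to to far-from-equilibrium patterns. arXiv:2603.10086 (2026).
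8. G. Boillat, T. Ruggeri. On the shock structure problem for hyperbolic system of balance laws and convex entropy. *Contin. Mech. Thermodyn.* 10 (1998), 285–292.
9. E. Bouin, V. Calvez, G. Nadin. Hyperbolic traveling waves driven by growth. arXiv:1110.3242.
10. G. Grifò, C. Currò, G. Valenti. Travelling waves in dryland ecology: continuous and discontinuous connections in a hyperbolic vegetation model. *Nonlinear Dyn.* 113 (2025), 15295–15319.
11. S. Hastings. Existence of traveling waves in a neural model. arXiv:1503.04057.
12. M. W. Hirsch, C. C. Pugh, M. Shub. *Invariant Manifolds.* Lecture Notes in Mathematics 583, Springer, 1977.
13. M. Krupa, P. Szmolyan. Extending slow manifolds near transcritical and pitchfork singularities. *Nonlinearity* 14 (2001), 1473–1491.
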